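\documentclass[11pt, letterpaper, reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\two}{\mathsf{2}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\params}{(\bm{\alpha},\bm{\beta},\bm{\gamma})}
\DeclareMathOperator{\Log}{Log}
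\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Regularizing Dotsenko--Fateev integrals]{A short proof of the regularization theorem for Dotsenko--Fateev integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32A20; Secondary 33C60, 81T40}

\begin{document}

\begin{abstract}
Sussman showed that a Dotsenko--Fateev integral is, up to a product of sines, a period over a compact cycle parametrized by the double of a manifold-with-corners. We give a short proof in which the cycle is defined by one formula: take square roots of the boundary-defining functions, push them into the upper half-plane, and give each variable a small phase. A single branch of the logarithm then serves for every factor of the integrand. This yields both the lift to the monodromy cover and the value of the period.
\end{abstract}

\maketitle
\tableofcontents

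\section{Introduction}

Fix $\ell,m,n\in\bbN$ with $N=\ell+m+n\geq 1$, and split $\{1,\dots,N\}$ into consecutive blocks $\calI_1,\calI_2,\calI_3$ of sizes $\ell,m,n$. The \emph{Dotsenko--Fateev integral} \cite{DF} over the box $\square=(-\infty,0)^\ell\times(0,1)^m\times(1,\infty)^n$ is
\begin{equation}\label{eq:I}
I_{\ell,m,n}\params=\int_{\square}\ \prod_{j=1}^N x_j^{\alpha_j}(1-x_j)^{\beta_j}\prod_{j<k}(x_k-x_j+i0)^{2\gamma_{j,k}}\,\dd x_1\cdots\dd x_N,
\end{equation}
where negative numbers have argument $\pi$. It will be convenient to write $\calL$ for the set of affine functions $z_j$, $1-z_j$, $z_k-z_j$ ($j<k$) on $\bbC^N$, and $\lambda_f$ for the exponent $\alpha_j$, $\beta_j$, or $2\gamma_{j,k}$ of $f\in\calL$. Throughout, $\Log$ is the logarithm on $\bbC\setminus(-i[0,\infty))$ with imaginary part in $(-\pi/2,3\pi/2)$, and $w^\lambda=e^{\lambda\Log w}$. The integrand of \eqref{eq:I} is then $\prod_f f(x)^{\lambda_f}$.

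The Coulomb gas formalism requires \eqref{eq:I} at $\gamma_{j,k}=-1$, outside the region of convergence. Regularizing the chambers of $\square$ one at a time, as in Tsuchiya--Kanie \cite{TK}, produces apparent poles at such values. Sussman proved that these poles are absent \cite{Sus24}, and then constructed a compact cycle that makes their absence manifest \cite{Sus23}. His theorem has since been used in the representation theory of vertex operator superalgebras \cite{Nak}. We know of no other proof of it. Other higher-dimensional Pochhammer contours, such as those of Beukers \cite[\S6]{Beu}, Eberhardt--Mizera \cite{EM}, and Figueiredo--Skowronek \cite{FS}, regularize a single chamber. They do not have to deal with singularities inside the domain of integration.

Our construction is easiest to see for Euler's Beta integral $I_{0,1,0}$. The circle $s_0^2+s_1^2=1$ covers $[0,1]$ four times, via $x=s_0^2$ and $1-x=s_1^2$. For small $\epsilon>0$, set $\sigma_0=s_0+i\epsilon^2$ and $\sigma_1=s_1+i\epsilon^2$, and consider the closed curve
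\[
z=\frac{\sigma_0^2}{\sigma_0^2+\sigma_1^2},\qquad 1-z=\frac{\sigma_1^2}{\sigma_0^2+\sigma_1^2}.
\]
When $s_0$ changes sign, $\sigma_0$ makes half a turn around the origin and $z$ makes a full turn. The same happens with $s_1$ and $1-z$. So this is Pochhammer's contour. Since $\sigma_0,\sigma_1$ stay in the upper half-plane and the denominator stays near $1$, the integrand is visibly single-valued along it. We will see that almost the same formula works for every $N$.

To state the theorem, let $0\leq r<1<R\leq\infty$, and let
\[
\calM_N(r,R)=\{z\in\bbC^N: f(z)\neq0\text{ for all }f\in\calL,\text{ and } r<|z_j|<R\text{ for all }j\}.
\]
The \emph{monodromy cover} $\widehat{\calM}_N(r,R)$ is the cover associated with the commutator subgroup of the fundamental group. On it, fix a logarithm $\log f$ of each $f\in\calL$. Put $\calJ_0=\calI_1\cup\calI_2$, $\calJ_1=\calI_2\cup\calI_3$, $\calJ_\infty=\calI_1\cup\calI_3$, and
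\begin{gather*}
\alpha_\calS=\sum_{j\in\calS}\alpha_j+2\sum_{\substack{j<k\\ j,k\in\calS}}\gamma_{j,k},\qquad
\beta_\calS=\sum_{j\in\calS}\beta_j+2\sum_{\substack{j<k\\ j,k\in\calS}}\gamma_{j,k},\\
\zeta_\calS=-\sum_{j\in\calS}(\alpha_j+\beta_j)-2\sum_{\substack{j<k\\ j\in\calS\text{ or }k\in\calS}}\gamma_{j,k}.
\end{gather*}
Let $\nu=\sum_{\calS\subseteq\calJ_0}\alpha_\calS+\sum_{\calS\subseteq\calJ_1}\beta_\calS+\sum_{\calS\subseteq\calJ_\infty}\zeta_\calS$. We normalize the constant phase of the Dotsenko--Fateev form on the cover by setting
\begin{equation}\label{eq:omega}
\omega\params=e^{-i\pi\nu}\exp\Big(\sum_{f\in\calL}\lambda_f\log f\Big)\,\dd z_1\wedge\cdots\wedge\dd z_N .
\end{equation}
Finally, $A_{\ell,m,n}$ is Sussman's compactification of $\square$, and $\two(A_{\ell,m,n})$ is its double, a closed oriented $N$-manifold. Both definitions are recalled below.

\begin{theorem}[Sussman \cite{Sus23}]
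Whenever $0\leq r<1<R\leq\infty$, there is a continuous map $\iota:\two(A_{\ell,m,n})\to\widehat{\calM}_N(r,R)$ such that
\begin{multline}\label{eq:main}
\int_{\iota_*[\two(A_{\ell,m,n})]}\omega\params=
\Big[\prod_{\varnothing\neq\calS\subseteq\calJ_0}2i\sin(\pi\alpha_\calS)\Big]
\Big[\prod_{\varnothing\neq\calS\subseteq\calJ_1}2i\sin(\pi\beta_\calS)\Big]\\
\times\Big[\prod_{\varnothing\neq\calS\subseteq\calJ_\infty}2i\sin(\pi\zeta_\calS)\Big]\,I_{\ell,m,n}\params
\end{multline}
at every $\params$ where $I_{\ell,m,n}$ is defined.
\end{theorem}

The left-hand side of \eqref{eq:main} is entire. So $I_{\ell,m,n}$ continues analytically to the complement of the hyperplanes on which the sines vanish, and none of these has the form $\{\gamma_{j,k}=c\}$.

\begin{remark}
In \cite{Sus23}, the constant $e^{-i\pi\nu}$ is absorbed into the choice of branch. We display it because it cannot simply be dropped; see Appendix \ref{app:phase}. Our $\iota$ is smooth, and Appendix \ref{app:imm} shows that it can be taken to be an immersion, a property that \cite{Sus23} anticipates but does not verify. The proof of the theorem uses neither appendix.
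\end{remark}

From \cite{Sus23,Sus24} we quote only definitions, but the strategy is Sussman's: replace each boundary-defining function by a function that winds around zero, separate the variables by small phases, and evaluate the period by shrinking the contour. He carries this out by patching $2^N$ local formulas that involve cutoffs and four parameters. He then excludes collisions region by region, lifts the map by a fundamental groupoid argument, and computes the monodromies loop by loop. Here there is one global formula with one parameter, and these last three steps all follow from one factorization, Proposition \ref{prop:main}.

The devices that make this possible are familiar elsewhere. Taking square roots of the facet equations is the standard way of presenting real moment-angle manifolds \cite[Ch.~6]{BP}. The shift into the upper half-plane is the one defining the entire family $(s+i0)^\lambda$ \cite[Ch.~I]{GS}. Rotating a positive orthant off a hypersurface is the basis of the Euler--Mellin integrals of \cite{BFP}.

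\section{Doubles via square roots}

Let $M$ be a compact oriented manifold-with-corners, and let $\calF$ be its set of facets, which are assumed to be embedded. Choose a boundary-defining function (bdf) $\varrho_\rF$ for each $\rF\in\calF$. The \emph{double} $\two(M)$ consists of one copy of $M$, called a sheet, for each subset $\calG\subseteq\calF$. The points $(\calG,y)$ and $(\calG',y)$ are identified when $y$ lies in every facet in the symmetric difference of $\calG$ and $\calG'$. Let $\Pi:\two(M)\to M$ be the projection, and define $s_\rF:\two(M)\to\bbR$ by
\[
s_\rF(\calG,y)=\begin{cases}+\sqrt{\varrho_\rF(y)}&(\rF\in\calG),\\ -\sqrt{\varrho_\rF(y)}&(\rF\notin\calG).\end{cases}
\]

\begin{lemma}\label{lem:double}
$\two(M)$ is a closed smooth manifold on which $\Pi$ and all of the $s_\rF$ are smooth. It is oriented by giving the sheet $\calG$ the orientation of $M$ times $(-1)^{|\calG|}$.
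\end{lemma}

\begin{proof}
The map $(\Pi,(s_\rF)_\rF)$ identifies $\two(M)$ with the compact set
\[
\{(y,s)\in M\times\bbR^\calF: s_\rF^2=\varrho_\rF(y)\text{ for all }\rF\}.
\]
Near a point of $M$ lying in exactly the facets $\rF_1,\dots,\rF_d$, take coordinates $(\varrho_{\rF_1},\dots,\varrho_{\rF_d},y')$. Near each of its preimages, use $(s_{\rF_1},\dots,s_{\rF_d},y')$ as a chart. In this chart $\Pi$ squares the first $d$ coordinates, and each remaining $s_\rF$ is a square root of a positive smooth function. So $\Pi$ and all of the $s_\rF$ are smooth in every chart, which also shows that the transition maps are smooth. The Jacobian of $\Pi$ is $2^ds_{\rF_1}\cdots s_{\rF_d}$. It changes sign exactly when $(-1)^{|\calG|}$ does, so the orientations of the sheets fit together.
\end{proof}

We omit $\Pi$ when pulling functions back from $M$. Thus $s_\rF^2=\varrho_\rF$.

\section{The structure of $A_{\ell,m,n}$}

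Let $p_j,q_j\in\{0,1,\infty\}$ be the left and right endpoints of the range of $x_j$, with $-\infty$ identified with $\infty$. Then $\calJ_c$ is the set of $j$ having $c$ as an endpoint. Define coordinates $a_j\in(0,1)$ on $\square$ by
\[
a_j=\frac1{1-x_j}\quad(j\in\calI_1),\qquad a_j=x_j\quad(j\in\calI_2),\qquad a_j=\frac{x_j-1}{x_j}\quad(j\in\calI_3),
\]
and let $b_j=1-a_j$. So $a_j$ vanishes at $p_j$, and $b_j$ vanishes at $q_j$.

The space $A=A_{\ell,m,n}$ is a compact manifold-with-corners with interior $\square$, oriented by $\dd x_1\wedge\cdots\wedge\dd x_N$. It has one facet $\rF_{\calS;c}$ for each $c\in\{0,1,\infty\}$ and each nonempty $\calS\subseteq\calJ_c$. It is defined by the following atlas \cite[\S3]{Sus23}. Assign each $j$ either to $p_j$ or to $q_j$, and set $\xi_j=a_j$ or $\xi_j=b_j$ accordingly. For each $c$, list the indices assigned to $c$ in some order $j_1,\dots,j_d$, and introduce coordinates $t_{c,1},\dots,t_{c,d}\geq0$ by
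\[
\xi_{j_h}=t_{c,1}\cdots t_{c,h}\qquad(1\leq h\leq d).
\]
The domain of the chart is the set where all $\xi_j<1$. In it, $\{t_{c,h}=0\}$ is the facet $\rF_{\{j_h,\dots,j_d\};c}$.

We abbreviate $\varrho_{\rF_{\calS;c}}$ to $\varrho_{\calS;c}$, and similarly for other quantities indexed by facets. A product over $\calS\ni j$ at a given $c$ runs over subsets of $\calJ_c$, so it is empty if $c$ is not an endpoint for $j$.

\begin{lemma}\label{lem:A}
\textup{(i)} If $\rF_{\calS;c}$ meets $\rF_{\calT;c}$, then $\calS\subseteq\calT$ or $\calT\subseteq\calS$.

\textup{(ii)} The bdfs can be chosen so that $a_j=\prod_{\calS\ni j}\varrho_{\calS;p_j}$ and $b_j=\prod_{\calS\ni j}\varrho_{\calS;q_j}$ for all $j$.
\end{lemma}

\begin{proof}
(i) In any one chart, the sets $\{j_h,\dots,j_d\}$ belonging to $c$ are nested.

(ii) Start with arbitrary bdfs. If a chart assigns $j$ to $p_j$, then $a_j$ is the product of the coordinates defining those facets $\rF_{\calS;p_j}$ with $\calS\ni j$ that meet the chart. If it assigns $j$ to $q_j$, then no such facet meets the chart, and $a_j=1-\xi_j>0$. Hence $a_j/\prod_{\calS\ni j}\varrho_{\calS;p_j}$ is smooth and positive on $A$. Absorb this quotient into $\varrho_{\{j\};p_j}$, which occurs in no other of the $2N$ products. Treat $b_j$ in the same way.
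\end{proof}

Fix such bdfs from now on.

\section{Construction of the multicontour}

For small $\epsilon\geq0$, define functions on $\two(A)$ by
\begin{equation}\label{eq:XY}
\sigma_\rF=s_\rF+i\epsilon^2,\qquad X_j=e^{ij\epsilon}\prod_{\calS\ni j}\sigma_{\calS;p_j}^2,\qquad Y_j=e^{-ij\epsilon}\prod_{\calS\ni j}\sigma_{\calS;q_j}^2 .
\end{equation}
The multicontour is $Z=(Z_1,\dots,Z_N)$, where
\begin{equation}\label{eq:Z}
Z_j=-\frac{Y_j}{X_j}\quad(j\in\calI_1),\qquad Z_j=\frac{X_j}{X_j+Y_j}\quad(j\in\calI_2),\qquad Z_j=\frac{X_j+Y_j}{Y_j}\quad(j\in\calI_3).
\end{equation}
At $\epsilon=0$ we have $X_j=a_j$ and $Y_j=b_j$, so $Z=x$ in the interior of each sheet. Also $X_j+Y_j=1+O(\epsilon)$, so $Z$ is a smooth map $\two(A)\to\bbC^N$ for small $\epsilon>0$. All $O(\cdot)$ estimates are uniform on the compact manifold $\two(A)$.

Define the \emph{order} of $f\in\calL$ at the facet $\rF=\rF_{\calS;c}$ by
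\begin{gather*}
o_\rF(z_j)=\one_{j\in\calS}(\one_{c=0}-\one_{c=\infty}),\qquad o_\rF(1-z_j)=\one_{j\in\calS}(\one_{c=1}-\one_{c=\infty}),\\
o_\rF(z_k-z_j)=\one_{j,k\in\calS}-\one_{c=\infty}(\one_{j\in\calS}+\one_{k\in\calS}).
\end{gather*}
Then $\nu_\rF:=\sum_f\lambda_fo_\rF(f)$ equals $\alpha_\calS$, $\beta_\calS$, or $\zeta_\calS$ according as $c=0$, $1$, or $\infty$. In particular, $\nu=\sum_\rF\nu_\rF$.

\begin{proposition}\label{prop:main}
There are $\epsilon_0>0$ and smooth functions $u_f$ on $[0,\epsilon_0]\times\two(A)$, for $f\in\calL$, such that
\begin{equation}\label{eq:factor}
f(Z)=u_f\prod_{\rF}\sigma_\rF^{2o_\rF(f)}\qquad\text{and}\qquad u_f\notin-i[0,\infty)
\end{equation}
whenever $0<\epsilon\leq\epsilon_0$. If $f$ is $z_j$ or $1-z_j$, then $u_f=\pm1+O(\epsilon)$.
\end{proposition}

\begin{proof}
Let $D_{j,c}$ be $X_j$ if $c=p_j$, $Y_j$ if $c=q_j$, and $X_j+Y_j$ if $c$ is the third point of $\{0,1,\infty\}$. In all three cases,
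\begin{equation}\label{eq:D}
D_{j,c}=v_{j,c}\prod_{\calS\ni j}\sigma_{\calS;c}^2,\qquad v_{j,c}=1+O(\epsilon),
\end{equation}
with $v_{j,c}$ equal to $e^{ij\epsilon}$, $e^{-ij\epsilon}$, and $X_j+Y_j$, respectively. By \eqref{eq:Z},
\[
Z_j=\pm D_{j,0}/D_{j,\infty},\qquad 1-Z_j=\pm D_{j,1}/D_{j,\infty},
\]
where the first sign is minus only for $j\in\calI_1$, and the second only for $j\in\calI_3$. This settles $f=z_j$ and $f=1-z_j$.

Now let $f=z_k-z_j$, and write $p=p_j$, $q=q_j$. According as $j\in\calI_1$, $\calI_2$, or $\calI_3$, express $Z_k-Z_j$ as $(-Z_j)+Z_k$, as $(1-Z_j)Z_k-Z_j(1-Z_k)$, or as $(1-Z_j)-(1-Z_k)$. Each gives
\[
Z_k-Z_j=\frac{D_{j,q}D_{k,p}\pm D_{j,p}D_{k,q}}{D_{j,\infty}D_{k,\infty}},
\]
with the minus sign if and only if $j$ and $k$ are in the same block. Let $\mu_{j,c}$ be the product of $\sigma_{\calS;c}^2$ over the $\calS$ containing $j$ but not $k$, and let $\mu_{k,c}$ be the product over those containing $k$ but not $j$. By \eqref{eq:D}, both terms of the numerator contain $\sigma_{\calS;c}^2$ for every facet with $j,k\in\calS$. Removing these factors leaves
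\[
U=v_{j,q}v_{k,p}\,\mu_{j,q}\mu_{k,p}\ \pm\ v_{j,p}v_{k,q}\,\mu_{j,p}\mu_{k,q}.
\]
So the factorization in \eqref{eq:factor} holds with $u_f=U/(v_{j,\infty}v_{k,\infty})$.

Since $\sigma_\rF^2=\varrho_\rF+O(\epsilon^2)$, we have
\[
\mu_{j,q}\mu_{k,p}=P+O(\epsilon^2),\qquad \mu_{j,p}\mu_{k,q}=Q+O(\epsilon^2),
\]
where $P,Q\geq0$ are the corresponding products of bdfs. \emph{These have no common zero on $A$.} Indeed, a common zero would lie in a facet $\rF_{\calS;c}$ occurring in $P$ and in a facet $\rF_{\calT;c'}$ occurring in $Q$.
\begin{itemize}
\item If $c=c'$, then one of $\calS,\calT$ contains $j$ but not $k$, and the other contains $k$ but not $j$. This contradicts Lemma \ref{lem:A}(i).
\item If $c\neq c'$, then $\calS$ and $\calT$ share an index $h\in\{j,k\}$, whose endpoints are therefore $c$ and $c'$. Lemma \ref{lem:A}(ii) gives $a_h=b_h=0$, contradicting $a_h+b_h=1$.
\end{itemize}
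By compactness, $P+Q$ has a positive lower bound.

If $j,k$ are in different blocks, then $u_f=P+Q+O(\epsilon)$, which has positive real part for small $\epsilon$. If they are in the same block, then $U=e^{i(k-j)\epsilon}P-e^{-i(k-j)\epsilon}Q+O(\epsilon^2)$, so
\[
\Im U=(P+Q)\sin((k-j)\epsilon)+O(\epsilon^2)>0
\]
for small $\epsilon>0$. Thus $U$ has argument in $(0,\pi)$, and the argument of $u_f$ differs from this by $O(\epsilon)$. In both cases $u_f$ avoids $-i[0,\infty)$.
\end{proof}

\section{Lifting}

For $0<\epsilon\leq\epsilon_0$, neither $u_f$ nor $\sigma_\rF$ meets the branch cut of $\Log$. Hence $Z$ takes values in $\calM_N(0,\infty)$, and
\begin{equation}\label{eq:L}
L_f=\Log u_f+2\sum_\rF o_\rF(f)\Log\sigma_\rF
\end{equation}
is a logarithm of $f(Z)$ that is smooth on all of $(0,\epsilon_0]\times\two(A)$. Such a family of logarithms is the same thing as a lift of $Z$, by the following standard description of the cover.

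For $0<\tau\leq1$, let $\phi_\tau$ apply $z\mapsto z|z|^{\tau-1}$ to each coordinate. These maps form an isotopy of $\calM_N(0,\infty)$ with $\phi_1=\mathrm{id}$. They map $\calM_N(r,R)$ into itself, and for small $\tau$ they carry any given compact set into $\calM_N(r,R)$.

\begin{lemma}\label{lem:cover}
The projection and the functions $\log f$ identify $\widehat{\calM}_N(r,R)$ with
\[
\{(z,(l_f)_{f\in\calL})\in\calM_N(r,R)\times\bbC^\calL: e^{l_f}=f(z)\text{ for all }f\}.
\]
\end{lemma}

\begin{proof}
The displayed set is a cover of $\calM_N(r,R)$ whose monodromy is the map $H_1(\calM_N(r,R);\bbZ)\to\bbZ^\calL$ recording the winding numbers of the functions $f$. We need this map to be an isomorphism. For $(r,R)=(0,\infty)$, this is the usual computation for a hyperplane arrangement. A loop bounds a generic disc in $\bbC^N$, so $H_1$ is generated by one meridian for each hyperplane, and these meridians map to the standard basis. For general $(r,R)$, applying $\phi_\tau$ to $1$-cycles and $2$-chains shows that the inclusion of $\calM_N(r,R)$ in $\calM_N(0,\infty)$ induces an isomorphism on $H_1$.
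\end{proof}

We therefore have a smooth family of maps
\[
\iota_\epsilon=(Z,(L_f)_f):\two(A)\to\widehat{\calM}_N(0,\infty)\qquad(0<\epsilon\leq\epsilon_0).
\]
Given $r$ and $R$, fix $\epsilon$ and lift the homotopy $\phi_\tau\circ Z$, starting from $\iota_\epsilon$. For small $\tau$, this produces a smooth map $\iota:\two(A)\to\widehat{\calM}_N(r,R)$. The form $\omega$ is holomorphic of top degree, hence closed. So $\int\iota^*\omega=\int\iota_\epsilon^*\omega$, and this number is independent of $\epsilon$.

\section{Evaluation of the pairing}

Suppose first that
\begin{equation}\label{eq:range}
\Re\gamma_{j,k}>0\text{ for all }j<k,\qquad\Re\nu_\rF>2N\text{ for all }\rF.
\end{equation}
This open set of parameters is nonempty: take the $\gamma_{j,k}$ small and positive, and take $(\alpha_j,\beta_j)$ to be $(3N,-6N)$, $(3N,3N)$, $(-6N,3N)$ on $\calI_1$, $\calI_2$, $\calI_3$, respectively. By \eqref{eq:omega} and \eqref{eq:L},
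\begin{equation}\label{eq:pullback}
e^{i\pi\nu}\iota_\epsilon^*\omega=\Big[\prod_fu_f^{\lambda_f}\Big]\Big[\prod_\rF\sigma_\rF^{2\nu_\rF}\Big]\,\dd Z_1\wedge\cdots\wedge\dd Z_N .
\end{equation}

This form is bounded on $\two(A)$, uniformly as $\epsilon\to0^+$. Indeed, each $u_f^{\lambda_f}$ is bounded, because either $u_f=\pm1+O(\epsilon)$, or $u_f$ is bounded and $\Re\lambda_f>0$. The quotient rule and \eqref{eq:D} give $\dd Z_j=O(|D_{j,\infty}|^{-2})=O(\prod_\rF|\sigma_\rF|^{-4})$. So \eqref{eq:pullback} is $O(\prod_\rF|\sigma_\rF|^{2\Re\nu_\rF-4N})=O(1)$.

Now fix a point in the interior of the sheet $\calG$, lying over some $x\in\square$ with distinct coordinates. As $\epsilon\to0^+$, we have $\dd Z_j\to\dd x_j$ and
\[
u_f\to f(x)\prod_\rF\varrho_\rF^{-o_\rF(f)}\in\bbR\setminus\{0\},\qquad 2\Log\sigma_\rF\to\Log\varrho_\rF+2\pi i\,\one_{\rF\notin\calG}.
\]
Since $\Log$ is continuous at every nonzero real number, \eqref{eq:pullback} converges at this point to
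\[
\Big[\prod_{\rF\notin\calG}e^{2\pi i\nu_\rF}\Big]\prod_ff(x)^{\lambda_f}\,\dd x_1\wedge\cdots\wedge\dd x_N .
\]
This is a constant times the integrand of \eqref{eq:I}, with the $+i0$ prescription included. Such points have full measure in $\two(A)$. By dominated convergence and Lemma \ref{lem:double}, the integral \eqref{eq:I} converges absolutely and
\[
e^{i\pi\nu}\int_{\two(A)}\iota^*\omega=\sum_{\calG\subseteq\calF}(-1)^{|\calG|}\Big[\prod_{\rF\notin\calG}e^{2\pi i\nu_\rF}\Big]I_{\ell,m,n}=\Big[\prod_\rF(e^{2\pi i\nu_\rF}-1)\Big]I_{\ell,m,n}.
\]
As $e^{2\pi i\nu_\rF}-1=e^{i\pi\nu_\rF}\,2i\sin(\pi\nu_\rF)$ and $\sum_\rF\nu_\rF=\nu$, this is \eqref{eq:main}.

It remains to remove the restriction \eqref{eq:range}. The left-hand side of \eqref{eq:main} is entire, since $\two(A)$ is compact. The modulus of the integrand of \eqref{eq:I} is a convex function of the parameters. Hence the set $C$ on which \eqref{eq:I} converges absolutely is convex, and $I_{\ell,m,n}$ is holomorphic in the interior of $C$ and continuous along segments in $C$. So \eqref{eq:main} holds in the interior of $C$ by the identity theorem, and then on all of $C$ by continuity. It persists under any analytic continuation of $I_{\ell,m,n}$. The theorem is proved. \qed

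\appendix

\section{Remark on the phase}\label{app:phase}

Already for the Beta integral, no choice of $\log z$ and $\log(1-z)$ makes \eqref{eq:main} true without the constant in \eqref{eq:omega}. For any cycle $\Gamma$ in the cover, $K(\alpha,\beta)=\int_\Gamma e^{\alpha\log z+\beta\log(1-z)}\,\dd z$ satisfies
\[
K(\alpha,\beta)=K(\alpha+1,\beta)+K(\alpha,\beta+1),
\]
and so does $I_{0,1,0}$. The nonzero function $-4\sin(\pi\alpha)\sin(\pi\beta)I_{0,1,0}$ satisfies the same relation with the opposite sign, so it cannot equal $K$. In this case \eqref{eq:omega} is a branch of $(-z)^\alpha(z-1)^\beta\,\dd z$.

In general, the constant amounts to replacing $\log f$ by $\log f-i\pi\sum_\rF o_\rF(f)$, which is a logarithm of $\pm f$. If $\ell+m$, $m+n$, and $\ell+n$ are all at least $3$, then each $\sum_\rF o_\rF(f)$ is even, and the constant is literally a change of branch.

\section{Remark on immersivity}\label{app:imm}

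We check that $\iota$ is an immersion if $\epsilon$ is small enough. Each $Z_j$ is a M\"obius function of $w_j=X_j/Y_j$, and $\phi_\tau$ is a diffeomorphism. So it suffices to show that the complex $N$-form
\[
\Theta_\epsilon=\Big[\prod_\rF\sigma_\rF\Big]\frac{\dd w_1}{w_1}\wedge\cdots\wedge\frac{\dd w_N}{w_N}
\]
has no zeros on $\two(A)$. Each $\dd w_j/w_j$ is an integer combination of the forms $\dd s_\rF/\sigma_\rF$, and none of these can occur twice in a nonzero term of the wedge product. Thus $\Theta_\epsilon$ extends smoothly to $\epsilon=0$, and by compactness we need only consider $\Theta_0$.

Work over one of the charts of $A$. At $\epsilon=0$ we have $\dd w_j/w_j=\pm(1-\xi_j)^{-1}\dd\xi_j/\xi_j$, so the wedge product is a nonvanishing multiple of $\bigwedge\dd t_{c,h}/t_{c,h}$. If $\rF$ is the facet defined by $t_{c,h}$, put $\hat t_{c,h}=s_\rF\sqrt{t_{c,h}/\varrho_\rF}$. These square roots of the $t_{c,h}$ are local coordinates on $\two(A)$, and $\prod_\rF s_\rF$ is a nonvanishing multiple of their product. Hence $\Theta_0$ is a nonvanishing multiple of $\bigwedge\dd\hat t_{c,h}$, as required.

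\end{document}
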